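\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\SN}{\mathrm{sn}}
\newcommand{\FL}{\mathrm{fl}}

\begin{document}

\title{Shape, period and overlap of the stability bands of the Lorenz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stable periodic orbits of the Lorenz model at large Rayleigh number $r$ and Prandtl number $\sigma$ occupy an onion of bands in the $(r,\sigma)$-plane, known so far from numerical work and formal asymptotics. We prove that these bands exist for every $b>0$ and determine both of their edges, uniformly in the band index $N$ and across the regimes $\sigma\propto\sqrt r$ and $\sigma\propto r$. The $N$-th band follows the $N$-fold dilation of one elementary curve, which gives the exact period and width of the pattern. The slope $\sigma/r\approx1.3$ seen at the upper branches is a maximum and not an asymptote. Each band runs to infinity with the smaller slope $m_\infty\approx1.22$, with a correction of order $r^{1/3}$ proportional to a zero of the Airy function. Near the maximal slope the bands pile up. The largest number of them that overlap at given $r$ is asymptotic to $C_*\sqrt{r/b}$ with an explicit $C_*$, so the model has at least that many coexisting stable periodic orbits.
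\end{abstract}

\maketitle

\section{Introduction}

The Lorenz equations~\cite{Lo63}
\begin{equation}\label{lorenz}
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz
\end{equation}
contain the normalized Rayleigh number $r$, the Prandtl number $\sigma$, and a geometric factor $b$, usually $8/3$. Here $b>0$ is arbitrary but fixed. The flow commutes with the reflection $\Sigma:(x,y,z)\mapsto(-x,-y,z)$ and leaves the $z$-axis invariant. For $r>1$ there are two convective fixed points $\mathrm P_\pm$. When $r$ and $\sigma$ are large, their stability boundary approaches the slope $\sigma/r=1$.

The limit of large $r$ at fixed $\sigma$ was treated by Robbins~\cite{Ro79} and Sparrow~\cite{Sp82}; see~\cite{ORWL} for recent rigorous results. When $\sigma$ grows as well, the motion becomes a relaxation oscillation. Fast excursions, governed by a damped pendulum, alternate with slow descents along the $z$-axis. Fowler and McGuinness~\cite{FM82} found this decomposition for $\sigma\propto r$ and derived, by matched asymptotic expansions, a map with many cusps for successive maxima of $z$. From it they predicted period doubling, intermittency and hysteresis, with approximate bifurcation curves~\cite{FM83}. Van der Schrier and Maas~\cite{SM00} obtained an approximate map of this kind for the diffusionless limit $\sigma\propto\sqrt r$.

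Dullin, Schmidt, Richter and Grossmann~\cite{DSRG} surveyed the range $r,\sigma\le2000$. They found nested bands of alternately symmetric and asymmetric stable orbits, whose upper branches appeared to have asymptotic slope $1.3$. They explained the repetition by linearizing a time dependent discriminant. The resulting period depends on the point of linearization, and one of three candidates was selected by comparison with the numerics. Further numerical studies are~\cite{BS07}, and~\cite{CZ21} for a similar cascade at small $b$. We know of no proof that the bands exist.

The present paper gives such a proof and determines the geometry of the bands. We obtain their edges, their exact period and width, and their asymptotes. We show that there are sectors of the parameter plane which the bands cover without gaps, and that the maximal number of overlapping bands grows like $\sqrt r$. To our knowledge the $r^{1/3}$ law for the upper ends and the $\sqrt r$ law for the overlap have not been derived before, even formally.

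The idea of a limiting map with logarithmic cusps belongs to~\cite{FM82,SM00}, and the labelling of the bands by an Airy phase is that of~\cite{DSRG}. What we add is the convergence, with derivatives, of the true return map. General entry--exit theorems such as~\cite{DS16,KKPS} do not give this, because the transverse eigenvalues along the axis change from complex to real and the phase of the oscillation decides the stability. Our estimates remain uniform when the oscillatory stretch shrinks to a point, which is what happens at the upper ends of the bands.

Section~\ref{sec:two} states the results. Section~\ref{sec:orbits} describes the two phases of the periodic orbits, and Section~\ref{sec:map} derives the return map. Bifurcations, band shape and coexistence are treated in Section~\ref{sec:bif}. No numerical integration is used. Decimal values come from evaluating elementary formulas.

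\section{Two-parameter asymptotics}\label{sec:two}

\subsection{Scaling and the backbone curve}

Let a prime denote the derivative with respect to a time $\tau$ that runs $\sigma+1$ times faster than the original one. Put
\[
x=(\sigma+1)\xi,\qquad \eta=\xi+\xi',\qquad z=r-1+\frac{(\sigma+1)^2}{\sigma}\,\zeta .
\]
Then (\ref{lorenz}) becomes, without approximation,
\begin{equation}\label{scaled}
\xi'=\eta-\xi,\qquad \eta'=-\zeta\xi,\qquad \zeta'=\xi\eta-\eps h,\qquad h=1+m\zeta+\frac mb\,\xi^2,
\end{equation}
where
\begin{equation}\label{params}
\eps=\frac{b\sigma(r-1)}{(\sigma+1)^3}\approx\frac{br}{\sigma^2},\qquad
m=\frac{(\sigma+1)^2}{\sigma(r-1)}\approx\frac\sigma r .
\end{equation}
For small $\eps$, and $m$ in a compact subset of $(0,\infty)$, the inverse relations are
\begin{equation}\label{inverse}
r=\frac{b}{\eps m^2}+O(1),\qquad \sigma=mr+O(1).
\end{equation}
The value $m=0$ is the diffusionless limit, so both regimes of~\cite{DSRG} are contained in (\ref{scaled}). For convenience we also admit slightly negative $m$.

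On the axis $\xi=\eta=0$ the transverse eigenvalues are $-\frac12\pm\sqrt{\frac14-\zeta}$. Let $\ell(\zeta)$ be the larger real part. For an amplitude $\rho\ge\frac14$ with $m\rho<1$, define
\begin{equation}\label{GPhi}
G(\rho,m)=\int_{-\rho}^{\rho}\frac{\ell(\zeta)\,d\zeta}{1+m\zeta},\qquad
\Phi(\rho,m)=\int_{1/4}^{\rho}\frac{\sqrt{\zeta-1/4}}{1+m\zeta}\,d\zeta .
\end{equation}
During a descent from $\zeta=\rho$ to $\zeta=-\rho$, a small transverse displacement gains roughly the factor $\e^{G/\eps}$ and turns through the phase $\Phi/\eps$. We abbreviate
\[
V=\sqrt{\rho-\tfrac14},\quad W=\sqrt{\rho+\tfrac14},\quad \lambda=W-\tfrac12,\quad
\kappa=\frac{1-m\rho}{2\lambda(1+m\rho)} .
\]
For $m>0$ and $k=\sqrt{1/4+1/m}$ the integrals are
\begin{equation}\label{closed}
mG=k\log\frac{k+W}{k-W}-2W-\frac12\log\frac{1+m\rho}{1-m\rho},\qquad
m\Phi=2V-2k\arctan\frac Vk .
\end{equation}
Their $\rho$-derivatives are
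\begin{equation}\label{derivs}
G_\rho=\frac{\lambda}{1-m\rho}-\frac1{2(1+m\rho)}=\frac{\lambda(1-\kappa)}{1-m\rho},\qquad
\Phi_\rho=\frac V{1+m\rho}.
\end{equation}

\begin{lemma}\label{lem:curve}
The solutions of $G=0$ with $m\ge0$ form an analytic graph $m=M(\rho)$, $\frac14\le\rho\le\rho_0$, with $M(\rho_0)=0$. The function $M$ has exactly one critical point $\rho_*$, a nondegenerate interior maximum. On the graph, $M'$ has the sign of $\kappa-1$.
\end{lemma}

\begin{proof}
Since $\ell(\zeta)$ and $\zeta$ have opposite signs, $G_m=-\int_{-\rho}^\rho\zeta\ell\,(1+m\zeta)^{-2}d\zeta>0$. Also $G\to\infty$ as $m\to1/\rho$. The function $G(\rho,0)=\frac23W^3-\rho$ is convex and negative at $\rho=\frac14$. It therefore has one zero $\rho_0>\frac14$, and $G_\rho(\rho_0,0)>0$. This gives the graph, with $M'=-G_\rho/G_m$ and $M'(\rho_0)<0$.

By (\ref{derivs}), $G_{\rho\rho}>0$ for $m\ge0$. At a critical point $M''=-G_{\rho\rho}/G_m<0$, so there is at most one. Finally, (\ref{closed}) gives
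\[
\tfrac43\,G(\tfrac14,\tfrac43)=2\log(1+\sqrt2)-\sqrt2-\tfrac12\log2=0.0019\ldots>0,
\]
so $M(\frac14)<\frac43$. At $\rho=\frac14$ we thus have $W(1+m\rho)<1$, which is equivalent to $\kappa>1$. Hence $M'(\frac14)>0$.
\end{proof}

We write $m_\infty=M(\frac14)$ and $m_*=M(\rho_*)$. From (\ref{closed}),
\[
\rho_0\approx1.35,\qquad \rho_*\approx0.283,\qquad m_\infty\approx1.22,\qquad m_*\approx1.31 .
\]
We continue $M$ slightly beyond $\rho_0$ and work on the compact set
\[
K=\{\tfrac14\le\rho\le\rho_0+\delta_0,\ |m-M(\rho)|\le\delta_0\}.
\]
Here $\delta_0$ is so small that $m\rho<1$ on $K$, and $\kappa>1$ on the side $\rho=\frac14$.

\subsection{The bands}

Let $0>a_1>a_2>\dots$ be the zeros of $\Ai$. We use the standard facts~\cite{Ol74}
\[
p_N:=\tfrac23|a_N|^{3/2}=(N-\tfrac14)\pi+O(1/N),\qquad
\omega_N:=\sqrt\pi\,|a_N|^{-1/4}|\Ai'(a_N)|\to1 .
\]
For each $N\ge1$ we tie the amplitude $\rho=\rho_N(\eps,m)$ to the parameters by
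\begin{equation}\label{quant}
\Phi(\rho,m)=\eps\,p_N .
\end{equation}
The position across the $N$-th band is measured by
\begin{equation}\label{alpha}
\alpha=\frac{G(\rho,m)}{\eps}+\log\bigl(\omega_N\sqrt V\bigr)+\chi(\rho,m).
\end{equation}
The function $\chi$ is continuous on $K$ and independent of $N$ and $\eps$. It is given in (\ref{chi}).

The limit of the return map will be
\begin{equation}\label{g}
g(s)=\kappa\Bigl(s-2\alpha-2\log\frac{\sin Vs}{V}\Bigr),\qquad s>0,\quad Vs<\pi,
\end{equation}
where $\sin(Vs)/V$ means $s$ if $V=0$. It is strictly convex, and
\begin{equation}\label{H}
g(s)-s=2\kappa\bigl(H(s)-\alpha\bigr),\qquad H(s)=\frac{\kappa-1}{2\kappa}\,s-\log\frac{\sin Vs}V .
\end{equation}
The slope $g'$ equals $-1$ and $+1$ at the points $s_\FL<s_\SN$ defined by
\[
2V\cot Vs_\FL=1+1/\kappa,\qquad 2V\cot Vs_\SN=1-1/\kappa .
\]
These points are continuous functions on $K$, including the side $V=0$, because $\kappa>1$ there. So are
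\[
\alpha_\SN=H(s_\SN),\qquad \alpha_\FL=H(s_\FL),\qquad \Delta=\alpha_\FL-\alpha_\SN>0 .
\]

Throughout, $L=\log(1/\eps)$, and $\Ot(\cdot)$ denotes a bound up to a constant times a fixed power of $L$. Constants do not depend on $N$ unless we say so. A \emph{loop} is one excursion together with one descent.

\begin{theorem}[Existence and edges]\label{thm:bands}
There is $\eps_0>0$ with the following property. Let $N\ge1$, $0<\eps\le\eps_0$ and $(\rho_N,m)\in K$. On the set where $\alpha_\SN-1\le\alpha\le\alpha_\FL+1$ there are continuous functions
\[
\tilde\alpha_\SN=\alpha_\SN+\Ot(\eps^{1/4}),\qquad \tilde\alpha_\FL=\alpha_\FL+\Ot(\eps^{1/4})
\]
such that (\ref{scaled}) has an exponentially stable periodic orbit $\Gamma_N$ whenever
\begin{equation}\label{band}
\tilde\alpha_\SN<\alpha<\tilde\alpha_\FL .
\end{equation}
Its excursions cross $\zeta=0$ at $|\eta|=\rho_N+O(\eps)$, and $x$ has exactly $N$ zeros per loop. For odd $N$ it is symmetric and has two loops. For even $N$ it has one loop and coexists with its mirror image.

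At $\alpha=\tilde\alpha_\SN$ the orbit merges with an unstable one in a fold. At $\alpha=\tilde\alpha_\FL$ it loses stability through a multiplier $-1$ of the return map taken modulo $\Sigma$.
\end{theorem}

The last condition is the threshold of symmetry breaking for odd $N$ and of period doubling for even $N$. In the notation of~\cite{DSRG}, $\Gamma_{2n-1}$ is $\mathrm S_n$ and $\Gamma_{2n}$ is $\mathrm A_n$.

Let $\mathcal B_N$ be the set of $(r,\sigma)$ for which the hypotheses of Theorem~\ref{thm:bands} and (\ref{band}) hold. On the graph $m=M(\rho)$ define
\begin{equation}\label{Pf}
P(\rho)=\frac{\pi b}{m^2\,\Phi(\rho,m)},\qquad f(\rho)=\frac{2\kappa V\Delta}{\pi|1-\kappa|}.
\end{equation}

\begin{theorem}[Shape and period]\label{thm:shape}
\leavevmode
\begin{enumerate}
\item[(a)] For $\rho$ in a compact subset of $(\frac14,\rho_0)$ and large $N$, the band $\mathcal B_N$ follows the curve $(r,\sigma)=NP(\rho)\,(1,M(\rho))$ at a distance bounded independently of $N$.
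\item[(b)] Fix $\bar\rho\in(\frac14,\rho_0)$ with $\bar\rho\ne\rho_*$. There is a constant $c$ such that the part of $\mathcal B_N$ with $\rho_N$ near $\bar\rho$ meets the ray $\sigma=M(\bar\rho)r$ in the interval
\[
N+c<r/P(\bar\rho)<N+c+f(\bar\rho),
\]
up to errors at the end points which vanish as $N\to\infty$.
\item[(c)] The supremum of $\sigma/r$ over $\mathcal B_N$ tends to $m_*$ as $N\to\infty$.
\item[(d)] For every fixed $N\ge1$, the band contains a curve on which $\eps\to0$ and $r\to\infty$. On $\mathcal B_N$, as $\eps\to0$,
\begin{equation}\label{asymptote}
\sigma=m_\infty r+M'(\tfrac14)\Bigl(\frac{b\,(1+m_\infty/4)}{m_\infty^2}\Bigr)^{2/3}|a_N|\,r^{1/3}+O(\log r),
\end{equation}
where the error term may depend on $N$.
\end{enumerate}
\end{theorem}

So $P$ is the exact spacing of the bands, and $f$ is the ratio of their width to their spacing. For $b=8/3$ and $\sigma/r=0.75$ one finds $\bar\rho\approx0.504$, $P\approx227$ and $f\approx1.0$. The linearization selected in~\cite{DSRG} gave a spacing of $230$.

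Parts (c) and (d) show that a band of large index rises to the slope $m_*$ and then bends back to $m_\infty$. Since $P(\rho_*)\approx1700$ for $b=8/3$, the bend lies at or beyond the margin of the range $r\le2000$. This accounts for the apparent asymptote $1.3$. As $m_\infty>1$, the upper ends lie where $\mathrm P_\pm$ are stable as well.

Let $n(r,\sigma)$ be the number of bands that contain $(r,\sigma)$. The Lorenz model then has at least $n(r,\sigma)$ distinct stable periodic orbits.

\begin{theorem}[Overlap]\label{thm:overlap}
\leavevmode
\begin{enumerate}
\item[(a)] For every $j\ge1$ there is $m_j<m_*$ such that, on each ray $\sigma=\bar mr$ with $m_j<\bar m<m_*$, we have $n\ge j$ for all sufficiently large $r$. If $\bar m>m_*$, then $n=0$ for all sufficiently large $r$.
\item[(b)] As $r\to\infty$,
\[
\max_\sigma n(r,\sigma)=\bigl(C_*+o(1)\bigr)\sqrt{\frac rb},\qquad
C_*=\frac{4mVW}{\pi}\sqrt{\frac{\lambda\log(1+V^{-2})}{1+2mW^3}}\approx0.14,
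\]
with $C_*$ evaluated at $(\rho_*,m_*)$. This rate is attained on a curve $\sigma=m_*r+O(1)$.
\end{enumerate}
\end{theorem}

The constant $\eps_0$ is not explicit, so for small $N$ only the upper end of the band is covered. The theorems do not exclude further attractors, periodic or chaotic.

\section{The two phases of the periodic orbits}\label{sec:orbits}

\subsection{The fast excursion}

With $\eta=B\sin\theta$ and $\zeta=-B\cos\theta$, system (\ref{scaled}) reads
\begin{equation}\label{polar}
\theta'=\xi-\eps h\,\frac{\sin\theta}B,\qquad \xi'=B\sin\theta-\xi,\qquad B'=\eps h\cos\theta .
\end{equation}
For $\eps=0$ and $B=\rho$ this is the damped pendulum $\Theta''+\Theta'=\rho\sin\Theta$. Let $\Theta$ be the solution that leaves the saddle $\Theta=0$ upwards and first reaches $\pi/2$ at $\tau=0$. As $\tau\to-\infty$,
\begin{equation}\label{minus}
(\Theta,\Theta')=\mu\,\e^{\lambda\tau}\bigl[(1/\lambda,1)+O(\e^{\lambda\tau})\bigr],
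\end{equation}
with $\mu=\mu(\rho)>0$ continuous.

\begin{lemma}\label{lem:pend}
There are continuous functions $\beta>0$ and $\tau_0$ of $\rho\in[\frac14,2]$ such that, uniformly for $\tau\ge0$,
\begin{equation}\label{plus}
|\Theta-\pi|+|\Theta'|\le C(1+\tau)\e^{-\tau/2},\qquad
\e^{\tau/2}\Theta'=\beta\,\frac{\sin V(\tau-\tau_0)}V+O(\e^{-\tau/2}).
\end{equation}
The second relation may be differentiated once. For $\rho=\frac14$ we have $\Theta'>0$ everywhere.
\end{lemma}

\begin{proof}
The energy $\frac12\Theta'^2+\rho\cos\Theta$ decreases from the value $\rho$. Hence $\Theta$ stays in $(0,2\pi)$ and tends to $\pi$. The eigenvalues there are $-\frac12\pm iV$, so $\vartheta=\pi-\Theta=O(\e^{-0.4\tau})$, uniformly by compactness. The function $Y=\e^{\tau/2}\vartheta$ satisfies
\begin{equation}\label{Y}
Y''+V^2Y=\rho\,\e^{\tau/2}(\vartheta-\sin\vartheta)=O(\e^{-0.7\tau}).
\end{equation}
Thus $Y$ differs by $O(\e^{-\tau/2})$, with two derivatives, from a solution $Y_0$ of $Y_0''+V^2Y_0=0$ which depends continuously on $\rho$.

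The right side of (\ref{Y}) is also $Y$ times an exponentially small factor. If $Y_0$ vanished, the Volterra equation from $+\infty$ would give $Y\equiv0$. So $Y_0\not\equiv0$, and then $X_0=\frac12Y_0-Y_0'$ is a nontrivial solution of the same equation. Note that $\e^{\tau/2}\Theta'=\frac12Y-Y'$.

For $\rho=\frac14$ we use the convexity argument familiar from KPP fronts. While $\vartheta>0$ we have $\Theta'>0$, and $Y''>0$ by (\ref{Y}). Since $Y,Y'\to0$ at $-\infty$, the function $Y$ never vanishes and $Y'$ increases to a positive limit. Hence $X_0=\beta(\tau-\tau_0)$ with $\beta>0$.

The zeros of $X_0$ are simple, and for $V>0$ they are equally spaced. The zero $\tau_0$ therefore continues to all $\rho\in[\frac14,2]$, and $\beta=X_0'(\tau_0)$ stays positive.
\end{proof}

Let $h_0=1-m\rho\cos\Theta+(m/b)\Theta'^2$ be the value of $h$ along this solution. The change of $B$ during an excursion involves the convergent integrals
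\[
I_+=\int_0^\infty(h_0\cos\Theta+1+m\rho)\,d\tau,\qquad
I_-=\int_{-\infty}^0(h_0\cos\Theta-1+m\rho)\,d\tau .
\]
The function in (\ref{alpha}) is
\begin{equation}\label{chi}
\chi=\log\frac{\beta}{\mu\sqrt W}+\frac{1-\kappa}{2\kappa}\,\tau_0-\frac{I_++I_-}{2\kappa(1+m\rho)} .
\end{equation}
It is continuous on $K$, and so is $\chi_m$.

\subsection{The slow descent}

Assume (\ref{quant}). Let $Z(t)$ solve $Z'=-\eps(1+mZ)$ with $Z(0)=\rho$, and let $t_*\asymp1/\eps$ be the time at which $Z=-\rho$. Instead of linearizing the discriminant $\frac14-Z$, we use Langer's transformation~\cite[Ch.~11]{Ol74}. Define $u(t)$ by
\[
u\,u'^2=\tfrac14-Z,\qquad u'>0,\qquad u=0\ \text{ where }Z=\tfrac14 .
\]
Then $\eps^{2/3}u$ is an analytic function of $\eps t$ with positive derivative, so $u'\asymp\eps^{1/3}$ on $[0,t_*]$. Condition (\ref{quant}) says exactly that $u(0)=a_N$. In particular
\[
V=u'(0)\,|a_N|^{1/2}\ge c\,\eps^{1/3}.
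\]
The functions
\[
R=\sqrt{\pi/u'}\,\Ai(u),\qquad D=\sqrt{\pi/u'}\,\Bi(u)
\]
satisfy $RD'-R'D=1$. Both solve
\begin{equation}\label{RD}
U''=(\tfrac14-Z+\psi)U,\qquad \psi=u'^{1/2}\bigl(u'^{-1/2}\bigr)''=O(\eps^2).
\end{equation}
Moreover $R(0)=0$ and $R'(0)=\gamma:=(-1)^{N-1}\omega_N\sqrt V$.

Introduce the weights
\[
E=\exp\bigl(\tfrac23\max(u,0)^{3/2}\bigr),\qquad w=\eps^{-1/6}(1+|u|)^{-1/4},
\]
so that $E$ is nondecreasing and $c\le w\le\eps^{-1/6}$. The standard bounds for Airy functions give
\begin{equation}\label{weights}
|R|+|R'|\le Cw/E,\qquad |D|+|D'|\le CwE .
\end{equation}
Using $dt\asymp\eps^{-1/3}du$, $|u|\le C\eps^{-2/3}$ and $|a_N|^{1/2}\asymp V\eps^{-1/3}$, we find
\begin{equation}\label{ints}
\int_0^{t_*}w^2\,dt\le\frac C\eps,\qquad \int_0^{t_*}\frac{w^2}{E^2}\,dt\le\frac{CV}\eps .
\end{equation}
Finally, $S(t)=\log E-t/2$ satisfies $S'=\ell(Z)$ and $S(0)=0$. Hence $S$ is convex and $S(t_*)=G/\eps$.

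\section{Analysis of the return map}\label{sec:map}

We use the half plane $\Pi=\{\theta=\pi/2\}$, which lies in $z=r-1$. On it we introduce coordinates $(s,v)$ by
\begin{equation}\label{coords}
B=\rho+\eps\bigl[(1+m\rho)(s+\tau_0)-I_+\bigr],\qquad \xi=\Theta'(0)+\eps^{1/4}v .
\end{equation}

\begin{proposition}
Let $\mathcal K$ be a compact set of points $(\rho,m,\alpha,s)$ with $(\rho,m)\in K$, $s>0$ and $Vs<\pi$. Assume (\ref{quant}) and (\ref{alpha}), with $\eps$ sufficiently small in terms of $\mathcal K$ and $b$ only. If $(\rho,m,\alpha,s)\in\mathcal K$ and $|v|\le1$, the solution starting at $(s,v)$ completes one loop and arrives at $\Sigma^N\Pi$. This transition, followed by $\Sigma^N$, defines a map
\begin{equation}\label{F}
F(s,v)=\bigl(g(s),0\bigr)+\Ot(\eps^{1/4}).
\end{equation}
The estimate also holds for the $(s,v)$-derivatives of any fixed order.
\end{proposition}

The proof occupies this section. We establish (\ref{F}) for complex data, with $|v|\le2$ and with $s$ in a small fixed disc about its real value, on which $\operatorname{Re}(\sin Vs/V)\ge c>0$. The solution is continued along a polygon in complex time whose corners depend holomorphically on the data, and which is real for real data. Then $F$ is holomorphic, and Cauchy's estimates give the statement about derivatives.

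Since $\alpha$ is bounded and $c\eps^{1/6}\le|\gamma|\le C$, we have
\begin{equation}\label{Gbound}
-C\le G/\eps\le L/6+C .
\end{equation}

\subsection{Approach to the axis}

Put $d=(\theta-\Theta,\ \xi-\Theta')$ and consider $0\le\tau\le3L$. As long as $|d|\le1$, we have $B=\rho+O(\eps L)$ and
\begin{equation}\label{d}
d'=\begin{pmatrix}0&1\\ \rho\cos\Theta&-1\end{pmatrix}d+q,\qquad
|q|\le C|d|^2+C\eps L\bigl(|d|+|\sin\Theta|\bigr).
\end{equation}
The matrix converges exponentially to one with eigenvalues $-\frac12\pm iV$. By Gronwall's inequality its propagator from $\tau_1$ to $\tau\ge\tau_1$ is bounded by $C(1+\tau-\tau_1)\e^{-(\tau-\tau_1)/2}$, uniformly in $V$. The running supremum $Q$ of $\e^{\tau/2}|d|$ therefore obeys
\[
Q\le CL\bigl(\eps^{1/4}+Q^2+\eps L^2Q+\eps L^3\bigr).
\]
By continuity,
\begin{equation}\label{dest}
|d|=\Ot(\eps^{1/4})\,\e^{-\tau/2}.
\end{equation}
Integrating the equation for $B$ and using (\ref{coords}), we get at $\tau=3L$
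\[
B=\rho-\eps(1+m\rho)(\tau-\tau_0-s)+\Ot(\eps^{5/4}).
\]
At that time $\theta-\pi=\Ot(\eps^{3/2})$, so the same formula holds for $\zeta$.

Now introduce the shifted time $t=\tau-\tau_0-s$ and move along a bounded complex segment to the real value $t=t_1:=3L$. The function $X=\e^{t/2}\xi$ satisfies exactly
\begin{equation}\label{X}
X''=(\tfrac14-\zeta)X ,
\end{equation}
and $\zeta=\rho+O(\eps L)$ on the segment. By (\ref{plus}) and (\ref{dest}), at $t=t_1$,
\begin{equation}\label{entry}
\begin{gathered}
\zeta=Z+\Ot(\eps^{5/4}),\\
(X,X')=\beta\,\e^{-(\tau_0+s)/2}\Bigl(\frac{\sin V(t_1+s)}V,\ \cos V(t_1+s)\Bigr)+\Ot(\eps^{1/4}).
\end{gathered}
\end{equation}

\subsection{Passage along the axis}

We follow the solution for real $t$ from $t_1$ to $t_2:=t_*-2L/\lambda$. Write $(X,X')=c_1(R,R')+c_2(D,D')$, that is,
\[
c_1=XD'-X'D,\qquad c_2=RX'-R'X .
\]
By (\ref{RD}) and (\ref{X}),
\begin{equation}\label{c}
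c_1'=-\varphi XD,\qquad c_2'=\varphi XR,\qquad \varphi=Z-\zeta-\psi .
\end{equation}

On $[0,t_1]$ the coefficient in (\ref{RD}) is $-V^2+O(\eps L)$. Hence
\[
(R,R')(t_1)=\gamma\bigl[(\sin Vt_1/V,\ \cos Vt_1)+\Ot(\eps)\bigr].
\]
Also $E(t_1)=1$ and $w(t_1)\asymp V^{-1/2}$, because $u(t_1)=a_N+\Ot(\eps^{1/3})$. With (\ref{entry}) this gives
\begin{equation}\label{cinit}
c_1(t_1)=\Ot(V^{-1/2}),\qquad
c_2(t_1)=-\gamma\beta\,\e^{-(\tau_0+s)/2}\,\frac{\sin Vs}V\,\bigl(1+\Ot(\eps^{1/4})\bigr).
\end{equation}
In particular $|c_2(t_1)|\asymp V^{1/2}$. When $V$ is small, $c_2$ may be much smaller than $c_1$, so we estimate the two separately.

Suppose $|\varphi|\le\delta\le\eps^{6/5}$ on $[t_1,t]$, and let $c^*$ be the supremum of $|c_2|$ there. From (\ref{weights}) and (\ref{c}),
\[
|c_1'|\le C\delta w^2\bigl(|c_1|+|c_2|E^2\bigr),\qquad
|c_2'|\le C\delta w^2\bigl(|c_1|E^{-2}+|c_2|\bigr).
\]
Gronwall's inequality, the monotonicity of $E$ and the first bound in (\ref{ints}) give
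\begin{equation}\label{c1}
|c_1(t)|\le C|c_1(t_1)|+C\,\frac\delta\eps\,c^*E(t)^2 .
\end{equation}
Inserting this in the second inequality and using both bounds in (\ref{ints}), we obtain
\begin{equation}\label{c2}
|c_2(t)-c_2(t_1)|\le C\,\frac\delta\eps\,\bigl(V|c_1(t_1)|+c^*\bigr).
\end{equation}
Thus $c^*\le CV^{1/2}$. Since $wV^{-1/2}\le C\eps^{-1/3}$, it follows that
\[
|\xi|+|\eta|=\Ot(\eps^{-1/3})\,\e^{S(t)} .
\]

We have $S(t_1)=-3L/2$. By (\ref{Gbound}),
\begin{equation}\label{St2}
S(t_2)=G/\eps-2L+\Ot(\eps)\le-11L/6+C .
\end{equation}
Convexity of $S$ then yields $|\xi|+|\eta|=\Ot(\eps^{7/6})$. Now
\[
(\zeta-Z)'=-\eps m(\zeta-Z)+\xi\eta-\eps(m/b)\xi^2 .
\]
Over a time $O(1/\eps)$ the quadratic terms contribute only $\Ot(\eps^{4/3})$. With (\ref{entry}) we conclude that $\varphi=\Ot(\eps^{5/4})$, which improves on the assumed bound $\eps^{6/5}$. By continuity, (\ref{c1}) and (\ref{c2}) hold on all of $[t_1,t_2]$ with $\delta=\Ot(\eps^{5/4})$. In particular
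\begin{equation}\label{cconst}
c_2(t)=c_2(t_1)\bigl(1+\Ot(\eps^{1/4})\bigr),\qquad t_1\le t\le t_2 .
\end{equation}

At $t_2$ we have $E\ge\e^{c/\eps}$. By (\ref{c1}), the $R$-component of $(X,X')$ is then of relative size $\Ot(\eps^{1/4})$. The asymptotics of $\Bi$ give $D=W^{-1/2}E\,(1+\Ot(\eps))$ and $D'/D=W+\Ot(\eps)$. Combining (\ref{cinit}), (\ref{St2}) and (\ref{cconst}), we find at $t=t_2$
\begin{equation}\label{exit}
\begin{gathered}
(-1)^N\xi=\eps^2A\,\bigl(1+\Ot(\eps^{1/4})\bigr),\qquad \xi'/\xi=\lambda+\Ot(\eps^{1/4}),\\
\zeta=-\rho-\eps(1-m\rho)(t_2-t_*)+\Ot(\eps^{5/4}),
\end{gathered}
\end{equation}
where
\begin{equation}\label{A}
A=|\gamma|\,\e^{G/\eps}\,\frac{\beta}{\sqrt W}\,\e^{-(\tau_0+s)/2}\,\frac{\sin Vs}V .
\end{equation}
Because $\alpha$ is bounded, $|A|\asymp1$.

\subsection{Departure from the axis}

Apply $\Sigma^N$ and return to (\ref{polar}), now with $\theta$ near $0$. As $\eta=\xi+\xi'$ and $\lambda(\lambda+1)=\rho$, we have $\theta=(\xi/\lambda)(1+\Ot(\eps^{1/4}))$ at $t_2$. Define
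\[
t_+=t_*-\frac1\lambda\log\frac A\mu ,
\]
and from now on let $\tau=t-t_+$. Then $\eps^2A=\mu\,\e^{\lambda(t_2-t_+)}$.

We move along a bounded complex segment to $\tau=-T$, where $T=2L/\lambda$. On this segment the motion is linear with constant coefficients, up to relative errors $\Ot(\eps)$. By (\ref{minus}) and (\ref{exit}), the difference $d$ defined as before satisfies $|d(-T)|=\Ot(\eps^{1/4})\,\e^{-\lambda T}$.

Equation (\ref{d}) holds on $[-T,0]$. Its matrix now differs by $O(\e^{2\lambda\tau})$ from one with eigenvalues $\lambda$ and $-1-\lambda$, so the propagator is bounded by $C\e^{\lambda(\tau-\tau_1)}$. The running supremum $Q$ of $\e^{-\lambda\tau}|d|$ obeys
\[
Q\le\Ot(\eps^{1/4})+CQ^2+C\eps L^2(1+Q).
\]
Hence $|d|=\Ot(\eps^{1/4})\,\e^{\lambda\tau}$ and $|q|=\Ot(\eps^{1/2})$.

The component of $d$ transverse to the pendulum orbit is smaller. The vector $(\Theta',\Theta'')$ solves the homogeneous part of (\ref{d}), whose trace is $-1$. So $\Omega=\det\bigl(d,(\Theta',\Theta'')\bigr)$ satisfies $\Omega'=-\Omega+\Ot(\eps^{1/2})$, with $\Omega(-T)=O(\eps^4)$. This gives $\Omega(0)=\Ot(\eps^{1/2})$.

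At $\tau=0$ the point $(\theta,\xi)$ is therefore within $\Ot(\eps^{1/2})$ of the point of the pendulum orbit at some time $\Ot(\eps^{1/4})$. Since $\Theta'(0)>0$, the implicit function theorem provides a crossing of $\Pi$ at a time $\tau=\Ot(\eps^{1/4})$. There $\xi=\Theta'(0)+\Ot(\eps^{1/2})$, so the new value of $v$ is $\Ot(\eps^{1/4})$.

Integrating the equation for $B$ from (\ref{exit}), we obtain at the crossing
\[
B=\rho+\eps\bigl[(1-m\rho)(t_+-t_*)+I_-\bigr]+\Ot(\eps^{5/4}).
\]
By (\ref{coords}), the new value of $s$ is
\[
-\tau_0+\frac{I_++I_-}{1+m\rho}-2\kappa\log\frac A\mu+\Ot(\eps^{1/4}).
\]
With (\ref{A}), (\ref{alpha}) and (\ref{chi}) this equals $g(s)+\Ot(\eps^{1/4})$. The Proposition is proved.\hfill$\square$

\section{Bifurcations and coexistence of attractors}\label{sec:bif}

We first locate the level sets of $\alpha$. For fixed $N$ we use $(\rho,m)$ as coordinates, with $\eps=\Phi(\rho,m)/p_N$. On $K$ we have $\Phi\asymp V^3$ and $\Phi_m=O(\Phi)$.

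Fix $N$ and $\rho$ with $\eps$ small, and let $m$ run through $[M(\rho)-\delta_0,M(\rho)+\delta_0]$. At the two ends $\alpha$ is large and of opposite signs. Wherever $\alpha$ is bounded, $G=O(\eps L)$ and
\[
\partial_m\alpha=G_m/\eps+O(L)>0 .
\]
So each bounded value of $\alpha$ is taken exactly once, at a point that depends continuously on $\rho$ and on that value, and
\begin{equation}\label{level}
m=M(\rho)+O(\eps L).
\end{equation}
The factor $L$ can be dropped if $V$ is bounded away from zero.

\subsection{Stability and symmetry: proof of Theorem~\ref{thm:bands}}

Let $J$ be a slightly enlarged copy of $[s_\FL,s_\SN]$. We apply the Proposition with $s\in J$ and with $\alpha$ in a fixed interval containing all the intervals $[\alpha_\SN-1,\alpha_\FL+1]$.

The equation $v=F_2(s,v)$ has a unique solution $v(s)$ in $[-1,1]$, and $v(s)=\Ot(\eps^{1/4})$ in $C^2$. The fixed points of $F$ in $J\times[-1,1]$ are thus the roots of $\tilde g(s)=s$, where $\tilde g(s)=F_1(s,v(s))=g(s)+\Ot(\eps^{1/4})$ in $C^2$. Since $g''=2\kappa V^2/\sin^2Vs$ is bounded below, $\tilde g$ is strictly convex. Along the curve $v=v(s)$ we have
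\begin{align*}
\det DF&=\Ot(\eps^{1/4}),\\
\det(I-DF)&=(1-\partial_vF_2)(1-\tilde g'),\\
\det(I+DF)&=1+g'+\Ot(\eps^{1/4})\quad\text{in }C^1 .
\end{align*}
Each of the last two functions has a single zero in $J$, and it is simple. Call these zeros $\tilde s_\SN$ and $\tilde s_\FL$. They are within $\Ot(\eps^{1/4})$ of $s_\SN$ and $s_\FL$.

As $|\det DF|<1$, both multipliers of a fixed point lie inside the unit circle exactly when the other two determinants are positive. This means $\tilde s_\FL<s<\tilde s_\SN$. On that interval $\tilde g(s)-s$ decreases, so it has a root there if and only if
\[
\tilde g(\tilde s_\SN)-\tilde s_\SN<0<\tilde g(\tilde s_\FL)-\tilde s_\FL .
\]
Put $\tilde\alpha_i=\alpha+(\tilde g(\tilde s_i)-\tilde s_i)/(2\kappa)$ for $i=\SN,\FL$. The condition becomes (\ref{band}), and (\ref{H}) shows that $\tilde\alpha_i=\alpha_i+\Ot(\eps^{1/4})$. At $\alpha=\tilde\alpha_\SN$ the stable root merges with the second root of the convex function $\tilde g(s)-s$, which is unstable. At $\alpha=\tilde\alpha_\FL$ it passes $\tilde s_\FL$, where a multiplier crosses $-1$.

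The stable fixed point defines $\Gamma_N$. For odd $N$ one loop ends at the mirror image of its starting point, so $\Gamma_N$ is symmetric. For even $N$ the orbit closes after one loop. It is not symmetric, since on a symmetric orbit $\Sigma$ acts as the shift by half a period, and the number of descents is even.

It remains to count the zeros of $\xi$ on a real loop. They are simple, because $\xi=\xi'=0$ only on the axis, and $\xi\ne0$ at both ends of the loop. Their number is therefore constant under deformations within the domain of the Proposition. Keeping $N$ and $\alpha$ fixed and $s\in J$, we let $\rho$ decrease to $\frac14$ along (\ref{level}). Since $\Phi\asymp V^3$, $\eps$ grows at most by a constant factor on the way, so this is allowed if $\eps_0$ is small enough.

In this limit $V\asymp\eps^{1/3}$ and $VL\to0$. Lemma~\ref{lem:pend} and (\ref{dest}) then give $\xi>0$ up to $t_1$. There are no zeros after $t_2$. The function $R$ has $N-1$ zeros with $t>0$, and they split $[t_1,t_2]$ into $N$ intervals. On each of these $(X/R)'=c_2/R^2$, and $c_2$ has the sign of $-\gamma$ by (\ref{cinit}) and (\ref{cconst}). The quotient $X/R$ has the sign of $\gamma$ at $t_1$, is infinite at the zeros of $R$, and has the sign of $c_2$ at $t_2$. So it vanishes exactly once in each interval, which makes $N$ zeros. In particular, different $N$ give different orbits.\hfill$\square$

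\subsection{Geometry of the bands: proof of Theorem~\ref{thm:shape}}

Choose for $\alpha$ the mean of $\alpha_\SN$ and $\alpha_\FL$ at $(\rho,M(\rho))$. By the discussion of (\ref{level}) this defines a continuous curve $m=M_N(\rho)$ on which (\ref{band}) holds. It exists on the whole $\rho$-range if $N$ is large, and near $\rho=\frac14$ for every $N$.

(a) On the compact range in question, $\eps\asymp1/N$ and $m=M(\rho)+O(\eps)$. By (\ref{inverse}) and (\ref{quant}),
\[
r=\frac{b\,p_N}{m^2\Phi(\rho,m)}+O(1)=NP(\rho)+O(1),\qquad \sigma=M(\rho)r+O(1).
\]

(b) Put $\bar m=M(\bar\rho)$. On the ray, (\ref{params}) gives
\[
1/\eps=\bar m^2r/b+\text{const}+o(1),\qquad m=\bar m+\text{const}\cdot\eps+o(\eps).
\]
Since $G_\rho\ne0$ at $(\bar\rho,\bar m)$, the quantity $\alpha$ is bounded exactly when $\rho_N=\bar\rho+\eps y$ with $y$ bounded. Expanding (\ref{quant}) and (\ref{alpha}), we get
\[
\Phi_\rho\,y=\pi(N-r/P)+\text{const}+o(1),\qquad \alpha=G_\rho\,y+\text{const}+o(1).
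\]
By (\ref{derivs}), $G_\rho/\Phi_\rho=(1-\kappa)/(2\kappa V)$. Hence
\begin{equation}\label{linear}
\alpha=\frac{\pi(1-\kappa)}{2\kappa V}\Bigl(N-\frac rP\Bigr)+\text{const}+o(1).
\end{equation}
The window (\ref{band}) has length $\Delta+o(1)$ in $\alpha$, and thus length $f+o(1)$ in $r/P$.

(c) On $\mathcal B_N$ we have $\eps=O(1/N)$ and $\sigma/r<m\le m_*+O(\eps L)$. At the point $\rho=\rho_*$ of the curve $M_N$, the ratio $\sigma/r$ tends to $m_*$.

(d) For fixed $N$, the limit $\eps\to0$ is the limit $\rho\to\frac14$, and the curve $M_N$ realizes it. We have $\Phi=\frac23V^3(1+m/4)^{-1}(1+O(V^2))$, so (\ref{quant}) gives
\[
V^2=|a_N|\,\bigl(\eps(1+m/4)\bigr)^{2/3}+O(\eps^{4/3}).
\]
By (\ref{level}), $m=m_\infty+M'(\frac14)V^2+O(\eps L)$. Together with (\ref{inverse}) this is (\ref{asymptote}).\hfill$\square$

\medskip
The computation in (b) also applies at $m=0$, with $1/\eps$ in place of $r$. The diffusionless system therefore has infinitely many stability windows, with asymptotic spacing $\pi/\Phi(\rho_0,0)$ in $1/\eps$ and $f\approx0.88$. These are the lower ends of the bands.

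The Proposition also holds on any compact subinterval of $0<s<\pi/V$. By (\ref{linear}) and the implicit function theorem, every hyperbolic periodic orbit of $g$ in this interval recurs along the ray with asymptotic period $P$ in $r$, and with the same stability. So the repetition extends to the windows of higher period, as observed in~\cite{DSRG}.

\subsection{Coexistence: proof of Theorem~\ref{thm:overlap}}

(a) By Theorem~\ref{thm:shape}(b), if $f(\bar\rho)>j$ then every large $r$ on the ray lies in at least $j$ bands. As $\bar\rho\downarrow\rho_*$ we have $\kappa\to1$, while $V$ and $\Delta$ have positive limits, so $f\to\infty$. The statement for $\bar m>m_*$ follows from (\ref{level}).

(b) At $(\rho_*,m_*)$ we have $\kappa=1$, that is, $1+m\rho=1/W$ and $1-m\rho=2\lambda/W$. Also $\cot Vs_\SN=0$ and $\cot Vs_\FL=1/V$. Hence at this point
\begin{equation}\label{star}
\Delta=\tfrac12\log(1+V^{-2}),\qquad \Phi_\rho=VW,\qquad G_{\rho\rho}=\frac{1+2mW^3}{4\lambda}.
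\end{equation}
By (\ref{quant}), for given $(\eps,m)$ consecutive amplitudes $\rho_N$ are at least $c\eps$ apart. Near $\rho_*$ their spacing is $(1+o(1))\pi\eps/\Phi_\rho$.

\emph{Lower bound.} Given $r$, choose $\sigma$ so that
\[
G(\rho_*,m)/\eps=\bigl(\alpha_\SN-\chi-\tfrac12\log V\bigr)\big|_{(\rho_*,m_*)} .
\]
Since $G_m>0$, this can be done with $m=m_*+O(\eps)$, that is, with $\sigma=m_*r+O(1)$. Let $\rho_N=\rho_*+y\sqrt\eps$ with $y$ bounded. Then $G_\rho(\rho_*,m)=O(\eps)$ and $\omega_N\to1$, so
\[
\alpha-\alpha_\SN=\tfrac12G_{\rho\rho}\,y^2+o(1).
\]
Condition (\ref{band}) therefore holds for $|y|<\sqrt{2\Delta/G_{\rho\rho}}$, apart from intervals of length $o(1)$ at $y=0$ and at the two ends. The number of such $N$ is
\begin{equation}\label{count}
\bigl(1+o(1)\bigr)\,\frac{2\Phi_\rho}\pi\sqrt{\frac{2\Delta}{G_{\rho\rho}\,\eps}} .
\end{equation}
With (\ref{star}) and $1/\eps\sim m_*^2r/b$, this is $(C_*+o(1))\sqrt{r/b}$.

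\emph{Upper bound.} Let $\sigma$ be such that $n(r,\sigma)>0$. If $\eps\ge r^{-1/4}$, then (\ref{quant}) gives $n=O(r^{1/4})$. So assume $\eps<r^{-1/4}$. As $m$ is bounded and $\eps m^2(r-1)\ge b$, we have $L=O(\log r)$. Fix a small $\delta>0$.

For the indices counted by $n$ with $|\rho_N-\rho_*|\ge\delta$, we have $G(\rho_N,m)=O(\eps L)$, and $|G_\rho(\rho_N,m)|\ge c_\delta$ by Lemma~\ref{lem:curve} and (\ref{level}). Since $G$ is convex in $\rho$, these amplitudes lie in two intervals of length $O_\delta(\eps L)$. They contribute $O_\delta(\log r)$.

For the remaining indices, $(\rho_N,m)$ is within $O(\delta)+o(1)$ of $(\rho_*,m_*)$. By (\ref{alpha}) and (\ref{band}), the values $G(\rho_N,m)$ lie in one interval of length $\eps(\Delta+\epsilon')$, where $\epsilon'\to0$ as first $r\to\infty$ and then $\delta\to0$. For a function with second derivative at least $q>0$, the preimage of an interval of length $l$ is covered by two intervals of length at most $\sqrt{2l/q}$. These indices therefore contribute at most (\ref{count}), up to a factor that tends to $1$ in the same limit. This completes the proof.\hfill$\square$

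\end{document}
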